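\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}

\title[Cohomologies of certain solvable groups]
{A short proof of the central theorems for cohomologies of certain solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
We give a short proof of Kasuya's theorems that a full representation of a virtually polycyclic group, or of a simply connected solvable Lie group, induces an isomorphism from the rational cohomology of the target. Both theorems follow from one lemma on regular functions, which rests on the Lie--Kolchin theorem, and a count of generators. No spectral sequence is needed.
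\end{abstract}

\maketitle

\section{Main theorems}

Throughout, $k$ is a subfield of $\C$ and $\G$ is a linear algebraic group defined over $k$, identified with its group of complex points. We write $\G^{0}$ for its identity component, $\U(\G)$ for its unipotent radical and $k[\G]$ for its coordinate ring. A \emph{rational $\G$-module} is a $k$-vector space $V$, of any dimension, which is a union of finite-dimensional $k$-rational representations of $\G$. (This is the space $V_{k}$ of \cite{Kas}.) Three cohomologies will be compared.
\begin{enumerate}
\item The cohomology $H^{\ast}(\Gamma,V)$ of an abstract group $\Gamma$, see \cite{Bro}.
\item The continuous cohomology $H^{\ast}_{c}(G,V)$ of a Lie group $G$, see \cite[Chapter IX]{BW}. Here $k=\R$ or $\C$, and $V$ is the locally convex inductive limit of its finite-dimensional subspaces.
\item The rational cohomology $H^{\ast}_{r}(\G,V)$, see \cite{Hoc} and \cite[I.4]{Jan}.
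\end{enumerate}
They are computed by arbitrary, continuous and regular cochains respectively. Pulling back cochains along a homomorphism $\rho:\Gamma\to\G(k)$, or a continuous homomorphism $\rho:G\to\G(k)$, gives a map $\rho^{\ast}$ from (3) to (1) or (2).

A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. Subgroups of poly-$\Z$ groups are poly-$\Z$, and a virtually polycyclic group $\Gamma$ has a poly-$\Z$ subgroup of finite index. The length of such a series for such a subgroup depends only on $\Gamma$ and is denoted by ${\rm rank}\,\Gamma$ (see \cite[Chapter 1]{Seg}).

\begin{definition}[\cite{Kas}]
Let $\Gamma$ be a virtually polycyclic group (resp.\ $G$ a simply connected solvable Lie group). A homomorphism $\rho$ from $\Gamma$ (resp.\ a continuous homomorphism $\rho$ from $G$) to $\G(k)$ is \emph{full} if its image is Zariski-dense in $\G$ and $\dim\U(\G)$ equals ${\rm rank}\,\Gamma$ (resp.\ $\dim G$).
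\end{definition}

We prove the following two theorems.

\begin{theorem}\label{poly}
Let $\Gamma$ be a virtually polycyclic group and let $\rho:\Gamma\to\G(k)$ be full. Then
\[\rho^{\ast}:H^{\ast}_{r}(\G,V)\longrightarrow H^{\ast}(\Gamma,V)\]
is an isomorphism for every rational $\G$-module $V$.
\end{theorem}

\begin{theorem}\label{lie}
Let $k=\R$ or $\C$, let $G$ be a simply connected solvable Lie group and let $\rho:G\to\G(k)$ be full. Then
\[\rho^{\ast}:H^{\ast}_{r}(\G,V)\longrightarrow H^{\ast}_{c}(G,V)\]
is an isomorphism for every rational $\G$-module $V$.
\end{theorem}

These are due to Kasuya \cite[Theorems 1.3 and 1.4]{Kas}, who states them for $\rho$ injective and $\Gamma$ torsion-free. They extend theorems of Nomizu \cite{Nom}, Mostow \cite{Mos} and Baues \cite{B}. Related comparisons for other Zariski-dense subgroups of solvable $\Q$-groups are given in \cite{GLP}.

Kasuya argues by induction on the rank. He settles rank one by the Jordan decomposition and Hochschild's description of $H^{\ast}_{r}$ as invariant Lie algebra cohomology. For the inductive step he forms the Zariski-closure of a normal subgroup and the quotient by it, shows by Raghunathan's inequality \cite[Lemma 4.36]{R} that both resulting representations are full, and compares two Hochschild--Serre spectral sequences.

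Our proof uses none of these tools and stays inside one coordinate ring. Along a subnormal series we take invariants one operator at a time, and we restrict the invariant functions to $\U(\G)$. Each step removes at most one algebra generator, and if it removes one then its operator is surjective (Lemma \ref{key}). Fullness leaves no step to spare, so all the operators are surjective. This makes the coordinate ring acyclic, and the theorems follow by dimension shifting. Beyond basic homological algebra we use the Lie--Kolchin theorem and, to pass from $G$ to its Lie algebra, van Est's theorem.

Several ingredients are borrowed. The reduction to a vanishing statement is the usual effaceability criterion, as used for algebraically good groups in \cite[Lemma 4.15]{KPT}. The passage from $Dt=1$ to a polynomial ring in $t$ is the classical slice argument for locally nilpotent derivations \cite[Chapter 1]{Fr}. A vanishing theorem for polynomial coefficients was proved directly by Dekimpe and Igodt \cite{DI}. The work of Hochschild and Mostow \cite{HM} on representative cochains and of Donkin \cite{Don} on locally finite modules is also related. What we add is the dichotomy of Lemma \ref{key} and the count in Proposition \ref{van}.

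\section{Proof of Main Theorems}

We always make $k[\G]$ a $\G$-module by right translations, $(gf)(x)=f(xg)$.

\subsection{First step}

In this subsection $k=\C$ and $\G$ is connected and solvable. Put $A=\C[\G]$ and $\U=\U(\G)$. Left and right translations act locally finitely on $A$ and commute with each other. A subspace of $A$ is \emph{left-stable} if it is preserved by the left translations. A \emph{character} is a homomorphism of algebraic groups $\G\to\C^{\ast}$. It is a unit of $A$, and it is equal to $1$ on $\U$. We note that
\begin{equation}\label{LK}
\text{every non-zero left-stable subspace of $A$ contains a character.}
\end{equation}
Indeed, by the Lie--Kolchin theorem every non-zero finite-dimensional rational $\G$-module has a common eigenvector \cite[Corollary 10.5]{Bor}. So the subspace contains some $f\neq0$ with $f(gx)=\chi(g)f(x)$ for a character $\chi$, and $x=e$ gives $f=f(e)\chi$.

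Let $\Gamma$ be a poly-$\Z$ group (resp.\ let $G$ be a connected solvable Lie group with Lie algebra $\g$). Let $\rho$ be a homomorphism from $\Gamma$ (resp.\ a continuous homomorphism from $G$) to $\G$ with Zariski-dense image. Fix a series
\[1=\Gamma_{0}\lhd\Gamma_{1}\lhd\dots\lhd\Gamma_{n}=\Gamma
\qquad(\text{resp. }0=\g_{0}\lhd\g_{1}\lhd\dots\lhd\g_{n}=\g)\]
in which $\Gamma_{i}/\Gamma_{i-1}$ is infinite cyclic and generated by $\gamma_{i}\in\Gamma_{i}$ (resp.\ $\g_{i}/\g_{i-1}$ is one-dimensional and spanned by $X_{i}\in\g_{i}$). Through $\rho$, the group $\Gamma$ acts on $A$ by automorphisms (resp.\ $\g$ acts by derivations). Define invariant subalgebras and operators by
\[A_{i}=A^{\Gamma_{i}},\quad D_{i}=\gamma_{i}-1
\qquad(\text{resp. }A_{i}=A^{\g_{i}},\quad D_{i}=X_{i}).\]
Then $A_{0}=A$, and $A_{n}=\C$ by density. Each $A_{i}$ is left-stable, and a character which lies in $A_{i}$ is a unit of $A_{i}$. By normality $D_{i}$ maps $A_{i-1}$ to itself. This endomorphism of $A_{i-1}$ has kernel $A_{i}$, is $A_{i}$-linear and locally finite, and commutes with left translations. For a subalgebra $B\subset A$, let $B|_{\U}$ be its image in $\C[\U]$.

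\begin{lemma}\label{key}
For each $i=1,\dots,n$, one of the following holds.
\begin{itemize}
\item[(a)] $A_{i-1}|_{\U}=A_{i}|_{\U}$.
\item[(b)] The algebra $A_{i-1}|_{\U}$ is generated over $A_{i}|_{\U}$ by one element, and $D_{i}:A_{i-1}\to A_{i-1}$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=A_{i-1}$, $C=A_{i}$ and $D=D_{i}$. Decompose $B=\bigoplus_{\lambda}B_{\lambda}$ into the generalized eigenspaces of $D$. These are left-stable, so by \eqref{LK} each non-zero $B_{\lambda}$ contains a character $\chi$. Characters are eigenvectors of $D$. Hence $D\chi=\lambda\chi$ and
\[(D-\lambda)(\chi f)=c\,\chi\,Df\qquad(f\in B),\]
where $c=\chi(\rho(\gamma_{i}))\neq0$ (resp.\ $c=1$). As $\chi$ is a unit of $B$, this gives $B_{\lambda}=\chi B_{0}$. As $\chi=1$ on $\U$, the space $B|_{\U}$ is the image of $B_{0}$ alone. So (a) holds if $B_{0}=C$.

Suppose $B_{0}\neq C$. Then some $f\in B_{0}$ has $Df\neq0$ and $D^{2}f=0$, so the left-stable subspace $D(B)\cap C$ is non-zero. By \eqref{LK} it contains a character $\psi=Dh$, with $h\in B$. Since $\psi$ is a unit of $C$, the function $t=\psi^{-1}h\in B$ satisfies
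\[Dt=1.\]
Put $p_{m}=\binom{t}{m}$ (resp.\ $p_{m}=t^{m}/m!$), so that $p_{0}=1$ and $Dp_{m+1}=p_{m}$. Then $C[t]=\sum_{m}Cp_{m}$ lies in $B_{0}$, and $D$ maps $C[t]$ onto itself. Conversely, let $f\in B$ and $D^{m+1}f=0$. Then $D^{m}f\in C$, and $f-(D^{m}f)p_{m}$ is killed by $D^{m}$, so $f\in C[t]$ by induction on $m$. Thus $B_{0}=C[t]$. Since $D$ is bijective on $B_{\lambda}$ for $\lambda\neq0$, both assertions of (b) follow.
\end{proof}

\begin{proposition}\label{van}
Suppose $\dim\U=n$, and let $M$ be a direct sum of copies of $A$. Then $H^{q}(\Gamma,M)=0$ (resp.\ $H^{q}(\g,M)=0$) for all $q>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} to the chain
\[\C[\U]=A_{0}|_{\U}\supset A_{1}|_{\U}\supset\dots\supset A_{n}|_{\U}=\C.\]
If (a) held for some $i$, then the algebra $\C[\U]$ would be generated by fewer than $n=\dim\U$ elements, which is impossible. So (b) holds for every $i$.

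Write $H^{q}_{i}=H^{q}(\Gamma_{i},M)$ (resp.\ $H^{q}(\g_{i},M)$). For $q>0$ we have the exact Wang sequence
\[H^{q-1}_{i-1}\xrightarrow{\ \partial\ }H^{q-1}_{i-1}\longrightarrow H^{q}_{i}\longrightarrow H^{q}_{i-1},\]
in which $\partial=D_{i}$ when $q=1$. (Multiplication by $D_{i}$ on $\Z[\Gamma_{i}/\Gamma_{i-1}]$, resp.\ on the enveloping algebra of $\g_{i}/\g_{i-1}$, is injective with cokernel the trivial module $\Z$, resp.\ $\R$. Apply ${\rm Ext}^{\ast}(-,M)$ and Shapiro's lemma.)

We have $H^{q}_{0}=0$ for all $q>0$. Assume $H^{q}_{i-1}=0$ for all $q>0$. The sequence gives $H^{q}_{i}=0$ for $q\ge2$, and it identifies $H^{1}_{i}$ with the cokernel of $D_{i}$ on $H^{0}_{i-1}$. This cokernel is zero by (b), because $H^{0}_{i-1}$ is a direct sum of copies of $A_{i-1}$. Induction on $i$ finishes the proof.
\end{proof}

\subsection{Proof of Main Theorems}

Now $k$ and $\G$ are again as in Section 1. Call a rational $\G$-module \emph{cofree} if it is a direct sum of copies of $k[\G]$. A cofree module $I$ is injective among rational modules, so $H^{q}_{r}(\G,I)=0$ for $q>0$ \cite[I.3.9, I.4.7]{Jan}. Every rational module $V$ embeds in a cofree one: send $v$ to the function $x\mapsto xv$ in $k[\G]\otimes V$, where $\G$ acts on the first factor only.

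\begin{proof}[Proof of Theorem \ref{poly}]
We first show that
\begin{equation}\label{acyc}
H^{q}(\Gamma,I)=0\quad\text{for $q>0$ and $I$ cofree.}
\end{equation}
Choose a poly-$\Z$ subgroup $\Gamma'\subset\rho^{-1}(\G^{0})$ of finite index in $\Gamma$. The Zariski-closure of $\rho(\Gamma')$ has finite index in $\G$, so it is $\G^{0}$. Hence $\G^{0}$ is solvable, and $\dim\U(\G^{0})=\dim\U(\G)={\rm rank}\,\Gamma'$. Left translations identify the components of $\G$ with $\G^{0}$, so the $\Gamma'$-module $\C\otimes_{k}I$ is a direct sum of copies of $\C[\G^{0}]$. It has $I$ as a direct summand, and so $H^{q}(\Gamma',I)=0$ by Proposition \ref{van}. In characteristic zero, restriction to a subgroup of finite index is injective on cohomology \cite[III.10]{Bro}. This proves \eqref{acyc}.

We now show, by induction on $q$, that $\rho^{\ast}$ is bijective in degree $q$ for all $V$. For $q=0$ this holds because a vector fixed by a Zariski-dense subgroup is fixed by $\G$. For $q>0$, take an exact sequence $0\to V\to I\to Q\to0$ of rational modules with $I$ cofree. By \eqref{acyc} we get a commutative diagram with exact rows
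\[\begin{CD}
H^{q-1}_{r}(\G,I)@>>>H^{q-1}_{r}(\G,Q)@>>>H^{q}_{r}(\G,V)@>>>0\\
@V{\rho^{\ast}}VV @V{\rho^{\ast}}VV @V{\rho^{\ast}}VV @.\\
H^{q-1}(\Gamma,I)@>>>H^{q-1}(\Gamma,Q)@>>>H^{q}(\Gamma,V)@>>>0.
\end{CD}\]
The first two vertical maps are bijective by induction, hence so is the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
A simply connected solvable Lie group has no non-trivial compact subgroup. So van Est's theorem (\cite[Theorems 5.1 and 6.1]{HM}, \cite[IX.5]{BW}) says that
\[H^{\ast}_{c}(G,M)\cong H^{\ast}(\g,M)\]
for every differentiable $G$-module $M$ which is a complete Hausdorff locally convex space. Rational modules are of this kind. Indeed, their topology is the finest locally convex one. It is Hausdorff and complete, and all seminorms and all linear maps into locally convex spaces are continuous for it. The orbit maps are smooth by local finiteness. A compact set $K\subset G$ acts equicontinuously, since $v\mapsto\sup_{g\in K}p(gv)$ is a seminorm whenever $p$ is.

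The group $\G$ is connected and solvable because $G$ is. If $I$ is cofree, then it is a direct summand of $\C\otimes_{k}I$, and Proposition \ref{van} gives
\[H^{q}_{c}(G,I)\cong H^{q}(\g,I)=0\qquad(q>0).\]
A short exact sequence of rational modules has a linear splitting, which is continuous. It therefore gives a short exact sequence of complexes of continuous cochains, and a long exact sequence in $H^{\ast}_{c}(G,-)$ compatible with $\rho^{\ast}$. The induction on $q$ in the previous proof now applies with $H^{\ast}_{c}(G,-)$ in place of $H^{\ast}(\Gamma,-)$.
\end{proof}

\section{Corollaries of the proof}

The argument reproves Raghunathan's inequality, which is an input in \cite{Kas}.

\begin{corollary}
Let $\Gamma$ be virtually polycyclic (resp.\ $G$ simply connected and solvable), and let $\rho$ have Zariski-dense image in $\G$. Then $\dim\U(\G)\le{\rm rank}\,\Gamma$ (resp.\ $\dim\U(\G)\le\dim G$).
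\end{corollary}

\begin{proof}
Passing to $\Gamma'$ and $\G^{0}$ as above, we are in the setting of Lemma \ref{key}. By that lemma $\C[\U(\G)]$ is generated by at most $n$ elements.
\end{proof}

It also gives, without any use of rational cohomology, the vanishing statement from which Kasuya derives the theorem of Dekimpe and Igodt in \cite[Section 8]{Kas}.

\begin{corollary}
Let $\rho$ be full, and let $\G=\T\ltimes\U(\G)$ be a Levi decomposition over $k$. Regard $k[\U(\G)]=k[\T\backslash\G]$ as a $\G$-module. Then for every rational $\G$-module $V$ and every $q>0$,
\[H^{q}(\Gamma,k[\U(\G)]\otimes V)=0\qquad(\text{resp. }H^{q}_{c}(G,k[\U(\G)]\otimes V)=0).\]
\end{corollary}

\begin{proof}
Since $\T$ is reductive, $k[\T\backslash\G]$ is a direct summand of $k[\G]$. View $k[\G]\otimes V$, with the diagonal action, as a space of maps $F:\G\to V$. Sending $F$ to $x\mapsto xF(x)$ identifies it with a cofree module. We showed above that cofree modules have no higher cohomology over $\Gamma$ (resp.\ $G$).
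\end{proof}

\end{document}
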